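\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Zrel}{Z_{\mathrm{rel}}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\RNC}{\mathbf{RNC}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Wire}{\mathsf{Wire}}
\newcommand{\ov}{\mathbin{\triangleleft}}
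\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\polylog}{polylog}

\title{Polylogarithmic depth samplers for connected spanning subgraphs\\ with applications to network reliability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sample connected spanning subgraphs of an arbitrary graph, with arbitrary edge failure probabilities, in polylogarithmic parallel time using quasi-polynomial work.
With polynomial work, the parallel time is $O(N^{\delta})$ for any fixed $\delta>0$, where $N$ is the input length divided by the error.
All-terminal network reliability can therefore be approximated to relative error $\eps$ within the same bounds.
More generally, we parallelise cluster popping on every directed graph on which it takes expected polynomial time.
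\end{abstract}

\section{Introduction}

Let $G$ be a connected undirected graph with edge set $E$, possibly with loops and parallel edges, and suppose that each edge $e$ fails independently with probability $p_e\in(0,1)$.
The \emph{all-terminal reliability} of $G$ is
\[
  \Zrel(G):=\sum_{S\subseteq E\text{ connected and spanning}}\ \prod_{e\in S}(1-p_e)\prod_{e\notin S}p_e .
\]
Write $\mu_G$ for the law of the set $S$ of surviving edges, conditioned on being connected and spanning.
On its support, $\mu_G(S)\propto\prod_{e\in S}\lambda_e$, where $\lambda_e:=(1-p_e)/p_e$.

Computing $\Zrel$ exactly is $\#\mathbf{P}$-hard \cite{Jer81,PB83}.
The first FPRAS is due to Guo and Jerrum \cite{GJ19}, who analysed the \emph{cluster popping} algorithm of Gorodezky and Pak \cite{GP14}.
A second one follows from the rapid mixing of the down-up walk on matroids \cite{ALOV19}.
For a graph with $n$ vertices and $m$ edges, and failure probabilities bounded away from $1$, Chen, Guo, Zhang and Zou \cite{CGZZ24} used this walk to sample from $\mu_G$ in time $\widetilde O(m)$ and to approximate $\Zrel$ in time $\widetilde O(mn/\eps^2)$.
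For a fixed failure probability, the latter bound is now $\widetilde O(m+n^2/\eps^2)$ \cite{FGZ26}.

A near-linear sampler leaves little room for sequential improvement, so we ask whether its steps really have to be taken one after another.
Both known approaches have at least linear depth in the worst case.
Each move of the down-up walk depends on a connectivity query about the outcome of the earlier moves.
Cluster popping may resample $\Omega(mn)$ arcs \cite{GH20}, and then it needs $\Omega(n)$ rounds even if all clusters are popped at once.
Nor can one hope for a polylogarithmic bound from the matroid structure alone: with polynomially many independence queries, even finding a basis takes $\widetilde\Omega(m^{1/3})$ rounds \cite{KUW88}.

Fast parallel samplers are mostly known in two situations.
In the first, there is a determinant or another parallel counting oracle.
This covers spanning trees and arborescences \cite{Ten95,AHSS21}, and the general reductions of \cite{AHL23,AGR24}.
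In the second, a Markov chain propagates discrepancies slowly enough to be simulated in parallel.
This covers various spin systems and matchings \cite{LY22,HKL26,MY26}.
Neither method is known to apply to $\mu_G$.
To our knowledge, no algorithm of depth $n^{1-\Omega(1)}$ and quasi-polynomial work was known for general graphs, even when $p_e\equiv 1/2$.

In this work we bring the depth down to polylogarithmic.
All input probabilities are rational, and $L$ denotes the length of the input in bits.

\begin{theorem}\label{thm:main}
There is a randomised parallel algorithm that takes a connected graph $G$, failure probabilities $\boldsymbol p\in(0,1)^E$, an error $\eps\in(0,1)$, and integers $N\ge L/\eps$ and $1\le k\le\log_2N$, and outputs a set whose law is within total variation distance $\eps$ of $\mu_G$.
It has
\[
  \text{depth }\ N^{1/k}\polylog N\qquad\text{and}\qquad\text{work }\ N^{O(k)} .
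\]
The hidden constants are absolute.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:undirected}.

\begin{remark}\label{rem:tradeoff}
Taking $k=\Theta(\log N/\log\log N)$ gives depth $\polylog N$ and work $N^{O(\log N/\log\log N)}$.
Taking $k$ constant gives polynomial work and depth $O(N^\delta)$, for any fixed $\delta>0$.
We do not obtain polylogarithmic depth and polynomial work simultaneously, and we leave membership in $\RNC$ as an open problem.
\end{remark}

The standard reduction from counting to sampling \cite{JVV86} can be made non-adaptive here, so the bounds carry over to reliability.

\begin{corollary}\label{cor:count}
With the input, depth and work of Theorem~\ref{thm:main}, one can compute a number that lies in $(1\pm\eps)\Zrel(G)$ with probability at least $3/4$.
\end{corollary}

\begin{proof}
Compute a spanning tree of maximum $\boldsymbol\lambda$-weight, and list its edges $e_1,\dots,e_{n-1}$ by decreasing weight.
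Let $G_i:=G/\{e_1,\dots,e_i\}$ and $q_i:=\Pr_{S\sim\mu_{G_{i-1}}}[e_i\in S]$.
Then $q_i=(1-p_{e_i})\Zrel(G_i)/\Zrel(G_{i-1})$, so that $\Zrel(G)=\prod_i(1-p_{e_i})/q_i$.

The edge $e_i$ is a heaviest non-loop edge of $G_{i-1}$.
If $e_i\notin S$, exchange $e_i$ for an edge on a path of $S$ between its ends.
This keeps $S$ connected and does not decrease its weight, and each set has at most $m-1$ preimages.
Hence $q_i\ge 1/m$.
It is therefore enough to estimate every $q_i$ to additive error $\eps/(4mn)$.
This takes $N^{O(1)}$ independent samples of error $\eps/(8mn)$, which we draw simultaneously.
For these we use Theorem~\ref{thm:main} with $(N,k)$ replaced by $(N^c,ck)$ for a constant $c$.
\end{proof}

In particular, the number of connected spanning subgraphs, and the Tutte polynomial $T_G(1,y)$ for any rational $y>1$, can be approximated within these bounds.

We deduce Theorem~\ref{thm:main} from a result on directed graphs.
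Let $D$ be a digraph on $V\cup\{r\}$ whose arcs fail independently.
For $W\subseteq V$, let $Z(W)$ be the probability that every vertex can reach $W\cup\{r\}$.
Assume that $Z(\emptyset)>0$, let $\mu$ be the law of the surviving arcs conditioned on every vertex reaching $r$, and put
\[
  \rho:=\max_{v\in V}\frac{Z(\{v\})}{Z(\emptyset)} .
\]
The ratio for $v$ is the expected number of times that cluster popping samples the arcs leaving $v$ (see Section~\ref{sec:trials}).
So $\rho$ is polynomially bounded exactly when cluster popping takes expected polynomial time.

\begin{theorem}\label{thm:directed}
Given $D$, its failure probabilities, $\eps\in(0,1)$, and integers $N\ge\max\{L/\eps,\rho\}$ and $1\le k\le\log_2N$, one can sample from $\mu$ within total variation distance $\eps$ in depth $N^{1/k}\polylog N$ and work $N^{O(k)}$.
\end{theorem}

Theorem~\ref{thm:directed} is proved in Section~\ref{sec:algo}.

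The closest earlier work is on random arborescences.
There one reads the sample off a random walk \cite{Ald90,Bro89}, and builds a long walk by concatenating short ones that were generated in advance from every vertex \cite{Ten95,AHSS21}.
Cluster popping can also be run as a search from one vertex, as in the implementation of Guo and He \cite{GH20}.
However, this search reuses the arcs that it has already seen.
It has exponentially many states, and independent runs cannot be concatenated.

Two observations get around this.
First, independent searches can be \emph{overlaid}.
A supply of them, generated without knowledge of a set $W$, yields exact samples of the model in which all of $W$ is merged into the root.
Second, a search that only backtracks passes through at most $n$ states, and what it does next from each of them is decided by one such sample.
Together these let us extend the searches by a factor $K$ in length, at an \emph{additive} cost of $K\polylog N$ in depth.

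The analysis uses Wilson's stacks \cite{Wil96} and the heaps of Cartier, Foata and Viennot \cite{CF69,Vie86}.
Their connection is well known for cycle popping \cite{Mar00,FB24}, and the factorisation of a random heap into a geometric number of independent pyramids appears in \cite{AJ24}.
Our overlay of searches is modelled on the Aldous--Broder algorithm and on coupling from the past \cite{PW96}.

\section{Preliminaries}

\subsection{Parallel computation}

We work in the PRAM model with random bits.
Arithmetic on integers of polynomial length, sorting, maximum spanning trees, reachability and unweighted distances in digraphs are all in $\NC$, and we use them freely.
We also need the following two results.

\begin{proposition}[\cite{Lov85}]\label{prop:lovasz}
A minimum cost spanning arborescence of a rooted digraph with arc costs can be found in $\NC$.
\end{proposition}

\begin{proposition}[\cite{AHSS21}]\label{prop:ust}
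Given a connected graph with positive edge weights $\boldsymbol\lambda$, a spanning tree $T$ can be sampled with probability proportional to $\prod_{e\in T}\lambda_e$ in $\RNC$.
\end{proposition}

\subsection{Patches and clusters}

From here to the end of Section~\ref{sec:algo}, $V$ is an ordered set of $n$ vertices and $r\notin V$ is the root.
Each $v\in V$ has a probability distribution on a finite set of \emph{entries}.
An entry of $v$ specifies a set of arcs from $v$ to other vertices of $V\cup\{r\}$, and it is \emph{terminal} if one of them goes to $r$.
In Theorem~\ref{thm:directed}, the entry of $v$ is the set of its surviving outgoing arcs. (Loops are sampled separately.)

A \emph{patch} $\pi$ assigns an entry to each vertex of a set $\dom\pi\subseteq V$.
We say that $u$ \emph{reaches} $v$ in $\pi$ if the arcs of these entries contain a path from $u$ to $v$.
The last vertex of the path need not lie in $\dom\pi$.
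The \emph{overlay} $\pi\ov\pi'$ is the patch that agrees with $\pi'$ on $\dom\pi'$ and with $\pi$ on $\dom\pi\setminus\dom\pi'$.
This operation is associative.

A \emph{cluster} is a non-empty patch that is strongly connected and has no arc leaving its domain.
For $W\subseteq V$, a patch with domain $V\setminus W$ is \emph{$W$-rooted} if all its vertices reach $W\cup\{r\}$, or equivalently if it contains no cluster.
Let $Z(W)$ be the probability that independent entries on $V\setminus W$ form a $W$-rooted patch, and let $\mu^W$ be their law conditioned on this event.
We assume that $Z(\emptyset)>0$.
Then $Z(W)>0$ for all $W$, and $\mu=\mu^\emptyset$.

\subsection{Cluster popping and heaps}

An \emph{array} assigns a finite word of entries to every vertex.
It \emph{meets} a set if its word at some vertex of the set is non-empty, and \emph{avoids} the set otherwise.
Arrays are multiplied by concatenating their words vertex by vertex, and a patch is an array whose words have length at most one.
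The weight $\wt(h)$ of an array is the product of the probabilities of its entries.
The patch $\last(h)$ consists of the last entry of each non-empty word, so
\begin{equation}\label{eq:last}
  \last(gh)=\last(g)\ov\last(h).
\end{equation}
A \emph{heap} is an array that is a product of zero or more clusters.

A \emph{tape} on $V\setminus W$ has an infinite word of independent entries at each vertex of $V\setminus W$.
If the first entries of some words form a cluster, we may \emph{pop} the cluster, that is, remove these entries.
Cluster popping does this for as long as possible.
The next statement is standard \cite{Wil96,GP14,Jer21}.

\begin{proposition}\label{prop:pop}
Almost surely, cluster popping on $V\setminus W$ stops.
The product $h$ of the popped clusters and the final patch $\sigma$ of first entries do not depend on the order of the pops.
They are independent, $\sigma\sim\mu^W$, and each heap $h$ avoiding $W$ has probability $Z(W)\wt(h)$.
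\end{proposition}

\begin{proof}
Two clusters that can both be popped are different strongly connected components of one digraph.
So they are disjoint, and the two pops commute.
By the diamond lemma, if one maximal sequence of pops is finite, then all are, and they have the same result.
The result is $(h,\sigma)$, for a heap $h$ and a $W$-rooted patch $\sigma$, exactly when the tape begins with $h\sigma$.
This has probability $\wt(h)\wt(\sigma)$.
These events are disjoint, so $\sum_h\wt(h)\le 1/Z(W)$.
Hence almost surely the tape begins with only finitely many heaps, and popping stops.
\end{proof}

We write laws of arrays as formal sums $\sum_h a_h\,h$ with real coefficients.
An array has finitely many factorisations into two arrays, so these sums form a (non-commutative) ring.
A sum is invertible whenever the empty array has a non-zero coefficient.
The law of a product of independent arrays is the product of their laws.
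For a sum $\mathbf F$ with non-negative coefficients, $|\mathbf F|$ denotes their total.
Put
\[
  \bH_W:=\sum_{\text{heaps $h$ avoiding }W}\wt(h)\,h,\qquad \bP_W:=Z(W)\,\bH_W .
\]
Thus $\bP_W$ is the law of the heap in Proposition~\ref{prop:pop}.

\begin{fact}\label{fact:ring}
Deleting all terms that meet $W$ is a ring homomorphism, and it sends $\bH_U$ to $\bH_{U\cup W}$.
Reversing all words reverses the order of products, and it fixes every $\bH_W$.
\end{fact}

A \emph{search} is a procedure that adaptively reads first entries of a tape, one at a time, and pops clusters formed by entries that it has read.
It may toss its own coins.
At any stopping time, the unread entries are still independent with their original laws.

\begin{fact}\label{fact:complete}
Suppose that a search on $V\setminus W$ stops having popped the heap $h$.
Let $\eta$ be the patch of entries read but not popped, and $X=\dom\eta$.
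Suppose that every vertex of $X$ reaches $W\cup\{r\}$ in $\eta$.
Then cluster popping on the same tape has the result $(hh',\eta\cup\sigma')$, where, given the history of the search, $h'\sim\bP_{W\cup X}$ and $\sigma'\sim\mu^{W\cup X}$.
\end{fact}

Indeed, no entry of $\eta$ can ever be popped, as the first cluster to contain one would contain a path to $W\cup\{r\}$.
What remains is cluster popping on the unread tape on $V\setminus(W\cup X)$.

\subsection{Minimum cost arborescences}\label{sec:edmonds}

Consider a digraph on $V\cup\{r\}$ with positive arc costs $c$, and a set $R\ni r$ that every vertex can reach.
Let $\opt(R)$ be the least cost of a set of arcs by which every vertex reaches $R$.
After contracting $R$, Proposition~\ref{prop:lovasz} computes $\opt(R)$ in $\NC$.

We recall the classical dual algorithm for this problem.
Every arc has a \emph{slack}, initially equal to its cost, and is \emph{tight} if its slack is zero.
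A \emph{step} chooses a strongly connected component $B$ of the digraph of tight arcs, such that $B\cap R=\emptyset$ and no tight arc leaves $B$.
The \emph{value} of the step is the least slack of an arc leaving $B$, and this value is subtracted from the slacks of all arcs leaving $B$.
A \emph{run for $R$} takes steps until every vertex reaches $R$ by tight arcs.
The chosen sets are distinct and form a laminar family, so there are at most $2n$ steps.

\begin{proposition}[\cite{Edm67,Ful74}]\label{prop:edmonds}
In every run for $R$, the values of the steps add up to $\opt(R)$.
\end{proposition}

\section{Our algorithm}\label{sec:algo}

This section proves Theorem~\ref{thm:directed}.
Section~\ref{sec:explore} fixes a rule for searching whose outcome can be found in parallel when the entries are known.
Section~\ref{sec:trials} shows how to assemble exact samples from independent searches, which we call trials.
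Section~\ref{sec:fast} builds long trials from short ones, and ends with the proof of the theorem.

\subsection{An exploration rule}\label{sec:explore}

Depth-first search would have the structural properties that we need, but it is $\mathbf P$-complete to evaluate \cite{Rei85}.
We use the steps of Section~\ref{sec:edmonds} instead.

Give the ordered pairs of vertices distinct powers of $2^{2n+1}$ as costs.
For a patch $\omega$ with domain $V$, form the simple digraph of its arcs, except that a vertex with a terminal entry keeps only its arc to $r$.

With these costs, each step makes exactly one arc tight.
To see this, suppose that steps $1,\dots,t-1$ made the arcs $a_1,\dots,a_{t-1}$ tight.
By induction, the slack of any other arc $a$ is $c(a)$ plus an integer combination of $c(a_1),\dots,c(a_{t-1})$, and the absolute values of all the coefficients add up to at most $2^{t-1}$.
A tie at step $t\le2n$ would give a non-trivial integer relation among the costs with coefficients of total size at most $2^{2n}$, which is impossible.

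The \emph{exploration of $\omega$ from $x$} produces a list $b_1=x,b_2,\dots$ of distinct vertices of $V$.
It stops as soon as the newest vertex has a terminal entry, or the entries of the listed vertices contain a cluster.
Until then, it takes steps with $R=\{r\}$ at a current set $B$, initially $\{x\}$.
If the new tight arc leads to an unlisted vertex $b$, then $b$ is appended to the list and $B$ becomes $\{b\}$.
Otherwise $B$ is replaced by the set of vertices that it reaches by tight arcs.

By induction, tight arcs join listed vertices only, every listed vertex reaches $B$ by tight arcs, and $B$ is a strongly connected component of the tight arcs with no tight arc leaving it.
As the entries on $B$ do not form a cluster, some arc leaves $B$.
So the next step is always defined.

\begin{lemma}\label{lem:explore}
The exploration has the following properties.
\begin{enumerate}
\item The entries of $b_1,\dots,b_i$ determine whether it stops at $b_i$, and if not, they determine $b_{i+1}$. The vertex $b_i$ reaches $b_{i+1}$ using these entries only.
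\item If it finds a cluster, then the cluster is a final segment of the list.
\item If every vertex reaches $r$ in $\omega$, then the set of listed vertices can be computed in $\NC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the invariant above.
By part 1, a cluster that contains $b_i$ also contains $b_{i+1}$, which gives part 2.

For part 3, note that two steps available at the same time change disjoint sets of arcs, and each remains available after the other.
So all runs for a given $R$ end with the same slacks.
The exploration stops at a terminal entry, since $\omega$ has no cluster.
Take one more step, making the arc from the last vertex to $r$ tight, and extend this to a run for $\{r\}$.
All listed vertices now reach $r$ by tight arcs, so no later step involves them.
Hence the listed vertices are exactly the vertices of $V$ that $x$ reaches by tight arcs at the end of a run for $\{r\}$.

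It remains to find those tight arcs.
We claim that the final slack of an arc $(u,v)$ is
\begin{equation}\label{eq:slack}
  c(u,v)-\opt(\{r,v\})+\opt(\{r,u,v\}).
\end{equation}
Perform a run for $\{r,u,v\}$, extend it to a run for $\{r,v\}$, and extend that to a run for $\{r\}$.
In the first stage, no chosen set contains $u$.
In the second, every vertex already reaches $\{r,u,v\}$ by tight arcs, so every chosen set contains $u$, and none contains $v$.
In the third, for the same reason, every chosen set contains $v$.
Thus $(u,v)$ loses slack exactly in the steps of the second stage, and Proposition~\ref{prop:edmonds} gives \eqref{eq:slack}.
All the quantities in \eqref{eq:slack} can be computed in $\NC$.
\end{proof}

We can also explore a tape.
Let $\tau$ be a patch with domain $A$, and take a tape on $V\setminus A$.
Run the exploration from $x$, using $\tau$ on $A$ and reading the tape at the other vertices as they are listed.
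Whenever it finds a cluster that avoids $A$, pop the cluster and restart from $x$.
By parts 1 and 2 of Lemma~\ref{lem:explore}, the restarted exploration retraces the surviving part of the list.
So when this search ends, the entries read from the tape and not popped are exactly those of the listed vertices outside $A$.

\subsection{Sampling from independent trials}\label{sec:trials}

\begin{definition}\label{def:trial}
A \emph{trial at $w\in V$} is a search of a tape on $V$ that almost surely stops in one of two ways.
\begin{itemize}
\item It \emph{returns}: it has just popped an entry of $w$ for the first time, and every entry that it has read has been popped. Its output is $\last(e)$, where $e$ is the heap that it popped.
\item It \emph{escapes}: it has popped no entry of $w$, and the entries read but not popped form a patch $\tau$ with $w\in\dom\tau$ in which every vertex reaches $r$. Its output is $\tau$.
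\end{itemize}
The output also records which case occurred.
\end{definition}

An example is the \emph{simple trial}, which explores the tape from $w$ with $A=\emptyset$ until it pops $w$ or reads a terminal entry.
We will construct other trials, and the next lemma says that any of them can be used.

\begin{lemma}\label{lem:trial}
For any trial at $w$, the following hold.
\begin{enumerate}
\item The sum $\sum_e\Pr[\text{it returns with heap }e]\,e$ equals $\bE_w:=1-\bH_{\{w\}}\bH_\emptyset^{-1}$. It escapes with probability $1-|\bE_w|=Z(\emptyset)/Z(\{w\})$.
\item Let $\tau$ be its output conditioned on escaping, and given $\tau$ let $\sigma'\sim\mu^{\dom\tau}$. Then $\tau\cup\sigma'\sim\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf F$ be the sum in part 1.
After the trial, complete the cluster popping and apply Fact~\ref{fact:complete}.
The total heap meets $\{w\}$ exactly when the trial returns.
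In that case it is $eh'$, where $h'\sim\bP_\emptyset$ is independent of $e$.
Hence $\mathbf F\,\bP_\emptyset=Z(\emptyset)(\bH_\emptyset-\bH_{\{w\}})$.
Solving for $\mathbf F$, and taking totals, proves part 1.

For part 2, repeat the trial on one tape until it escapes.
A return leaves an unread tape, so the repetitions are independent and the last output is distributed as $\tau$.
By Fact~\ref{fact:complete}, the final patch of cluster popping is distributed as $\tau\cup\sigma'$, and by Proposition~\ref{prop:pop} it has law $\mu$.
\end{proof}

Each of these repetitions reads exactly one entry of $w$.
So cluster popping reads $Z(\{w\})/Z(\emptyset)$ entries of $w$ in expectation, as stated in the introduction.

Algorithm~\ref{alg:wire} uses returning trials to merge a set $X$ into the root.
The trials do not depend on $W$ or $X$, so they can be generated before these sets are known.

\begin{algorithm}[ht]
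\caption{$\Wire(W,X)$}\label{alg:wire}
\SetKwInOut{Input}{input}
\Input{disjoint sets $W$ and $X=\{x_1,\dots,x_s\}$, and a sequence of independent trials at every vertex}
\For{$i=1,\dots,s$ in parallel}{
  find the first trial at $x_i$ that escapes or whose output meets $W\cup\{x_1,\dots,x_{i-1}\}$\;
  let $\pi_i$ be the overlay, in order, of the outputs of the trials at $x_i$ before that one\;
}
\Return $\pi_1\ov\cdots\ov\pi_s$\;
\end{algorithm}

\begin{lemma}\label{lem:wire}
The output of $\Wire(W,X)$ is distributed as $\last(g)$, where $g$ has law $\bP_W\bP_{W\cup X}^{-1}$.
Moreover, if $\sigma\sim\mu^W$ is independent of it, then the restriction of $\sigma\ov\Wire(W,X)$ to $V\setminus(W\cup X)$ has law $\mu^{W\cup X}$.
\end{lemma}

\begin{proof}
Let $W_i:=W\cup\{x_1,\dots,x_i\}$, and let $\mathbf F_i$ consist of the terms of $\bE_{x_i}$ that avoid $W_{i-1}$.
By Fact~\ref{fact:ring}, $\mathbf F_i\bH_{W_{i-1}}=\bH_{W_{i-1}}-\bH_{W_i}$, and so $1-|\mathbf F_i|=Z(W_{i-1})/Z(W_i)$.
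A heap $e$ meets the same sets as $\last(e)$.
So the product of the heaps of the trials that make up $\pi_i$ has law
\[
  (1-|\mathbf F_i|)\sum_{t\ge0}\mathbf F_i^{\,t}
  =\frac{Z(W_{i-1})}{Z(W_i)}\,\bH_{W_{i-1}}\bH_{W_i}^{-1}
  =\bP_{W_{i-1}}\bP_{W_i}^{-1}.
\]
The product over $i$ telescopes, and \eqref{eq:last} gives the first claim.

For the second, take a tape on $V\setminus W$.
First pop only clusters that avoid $X$, obtaining a heap $h'\sim\bP_{W\cup X}$ and a patch $\sigma'\sim\mu^{W\cup X}$.
Then complete the popping, which removes a further heap $g'$ and ends with a patch $\sigma$.
The tape that remains after the first stage is independent of $h'$, and hence so is $(g',\sigma)$.
Proposition~\ref{prop:pop} gives the law of $(h'g',\sigma)$, so for each $W$-rooted $\sigma_0$,
\[
  \bP_{W\cup X}\cdot\sum_{f}\Pr[g'=f,\ \sigma=\sigma_0]\,f=\mu^W(\sigma_0)\,\bP_W .
\]
Thus $g'$ is independent of $\sigma$ and has law $\bP_{W\cup X}^{-1}\bP_W$.
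By Fact~\ref{fact:ring}, its reversal $g$ has law $\bP_W\bP_{W\cup X}^{-1}$.
At a vertex $v\notin W\cup X$, the entry of $\sigma'$ is the first entry of $g'$ at $v$ if there is one, and otherwise it is the entry of $\sigma$.
That is, $\sigma'$ is the restriction of $\sigma\ov\last(g)$.
\end{proof}

The sample $\sigma$ that this lemma starts from can also be made out of trials.

\begin{lemma}\label{lem:sample}
Independently for each $v\in V$, let $\tau_v$ be the output of the first escaping trial in a sequence of independent trials at $v$.
Using fresh trials, put $\pi_v:=\Wire(\emptyset,\dom\tau_v)\ov\tau_v$.
Then the overlay of the patches $\pi_v$, in the order of $V$, has law $\mu$.
\end{lemma}

\begin{proof}
Let $\sigma\sim\mu$ be independent of everything else.
By Lemma~\ref{lem:wire} and part 2 of Lemma~\ref{lem:trial}, $\sigma\ov\pi_v\sim\mu$.
So overlaying all the $\pi_v$ on $\sigma$, one after another, gives a patch of law $\mu$.
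Since $v\in\dom\pi_v$ for every $v$, nothing of $\sigma$ remains in it.
\end{proof}

One more call to $\Wire(\emptyset,A)$ turns this into a sample from $\mu^A$, for any $A\subseteq V$.

\subsection{A fast implementation of trials}\label{sec:fast}

A trial may have to read polynomially many entries.
We first shorten it by adding arcs to the root, and then take them away gradually.

Fix an integer $K\ge2$.
A \emph{mark} is a new terminal entry, whose only arc goes to $r$.
At \emph{level} $j\ge0$, an entry is a mark with probability $\alpha_j:=1/(1+K^j)$, and otherwise it is drawn from the original distribution.
All the results above apply at every level.
We write $Z_j$ and $\mu_j^W$ for the quantities at level $j$.
The probability that $v$ has a mark under $\mu_j^\emptyset$ is $\alpha_jZ_j(\{v\})/Z_j(\emptyset)$.
This is at most one, so by Lemma~\ref{lem:trial} a level-$j$ trial escapes with probability at least $\alpha_j$.

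\begin{lemma}\label{lem:marks}
A sample from $\mu_j^\emptyset$ contains a mark with probability at most $n\rho\alpha_j$.
Conditioned on containing none, it has law $\mu$.
\end{lemma}

\begin{proof}
The second claim is immediate.
Heaps contain no marks, so passing to level $j$ multiplies the weight of a heap with $s$ entries by $(1-\alpha_j)^s$.
This rescaling is a ring homomorphism, so it acts in the same way on $\bE_v$, whose coefficients are non-negative.
Hence $|\bE_v|$ does not increase.
By Lemma~\ref{lem:trial}, $Z_j(\{v\})/Z_j(\emptyset)\le Z(\{v\})/Z(\emptyset)\le\rho$, and a union bound finishes the proof.
\end{proof}

We now describe a level-$(j+1)$ trial at $w$, first as a sequential search.
Take a level-$j$ tape, and call each mark on it \emph{false}, independently, with probability $1-1/K$.
Deleting the false marks leaves a level-$(j+1)$ tape, and their positions are independent of that tape.
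So a search that discards false marks as it reads them is a search of the level-$(j+1)$ tape with some coins of its own.

\begin{definition}\label{def:stack}
A \emph{stack} is a pair $(\tau,x)$, where $\tau$ is a patch without terminal entries, its domain $A$ contains $w$, and $x\in V\setminus A$.
We require that, in $\tau$, the vertex $w$ reaches all of $A$, all of $A$ reaches $x$, and of any two vertices of $A$ at least one reaches the other.
\end{definition}

The strongly connected components of $\tau$ in $A$ are linearly ordered by reachability, say as $A_1,\dots,A_t$, with $w\in A_1$.
For $i<t$ there is an arc from $A_i$ to $A_{i+1}$, and we let $x_i$ be the least head of such an arc.
Define the \emph{prefixes} of the stack by
\[
  s_i:=(\tau|_{A_1\cup\dots\cup A_i},\,x_i)\quad(1\le i<t),\qquad s_t:=(\tau,x).
\]
Each $s_i$ is a stack, and its own prefixes are $s_1,\dots,s_i$.

The trial begins by reading the first entry of $w$ that is not a false mark.
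If the entry is terminal, the trial escapes.
If it has no arcs, it is a cluster, and the trial pops it and returns.
Otherwise this entry and the least head of its arcs form a stack.
From then on the trial proceeds in \emph{phases}.
At the start of each phase, the entries read but not yet removed are exactly those of the current stack.

A phase from $(\tau,x)$ explores the level-$j$ tape on $V\setminus A$ from $x$, as at the end of Section~\ref{sec:explore}.
It ends when it finds a terminal entry or a cluster that meets $A$, which happens almost surely by Proposition~\ref{prop:pop}.
Let $h$ be the heap popped up to that moment, and let $\eta$ be the patch on the listed vertices outside $A$.
There are three cases.
\begin{enumerate}
\item[(a)] \emph{A cluster $C$ meets $A$.}
As all of $A$ reaches $x$, the cluster contains $x$, and hence the whole list.
No arc leaves $C$, so it intersects $A$ in $A_{i+1}\cup\dots\cup A_t$ for some $0\le i<t$.
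We pop $C$.
If $i=0$, the trial returns.
Otherwise the next phase starts from $s_i$.
\item[(b)] \emph{The terminal entry is not a false mark.}
Every vertex of $\tau\cup\eta$ reaches $r$, and the trial escapes with this patch.
\item[(c)] \emph{The terminal entry is a false mark, at the last listed vertex $x'$.}
We discard the mark.
The next phase starts from $(\tau',x')$, where $\tau'$ is $\tau\cup\eta$ without the mark.
This is a stack, because in $\tau'$ all of $A$ reaches $x$ and each listed vertex reaches the next.
\end{enumerate}
An \emph{epoch} is a sequence of phases that lasts until the trial stops or case (c) occurs.
It has at most $n$ phases, since case (a) shortens the stack.
Given the past, an epoch ends in case (c) with probability at most $1-1/K$.
So the search stops almost surely, and it is a level-$(j+1)$ trial.

A single phase may still pop a large heap.
The key point is that we can jump straight to its end.

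\begin{lemma}\label{lem:phase}
Given the past, the pair $(\eta,\last(h))$ of a phase from $(\tau,x)$ is distributed as follows.
Draw $\sigma\sim\mu_j^A$, explore $\tau\cup\sigma$ from $x$, and let $\eta$ be the restriction of $\sigma$ to the set $X$ of listed vertices outside $A$.
Then take $\Wire(A,X)$, with fresh level-$j$ trials, in place of $\last(h)$.
Moreover, the listed vertices can be computed from $\tau$, $x$ and $\sigma$ in $\NC$.
\end{lemma}

\begin{proof}
At the start of the phase, the level-$j$ tape on $V\setminus A$ is unread.
Let $(H,\sigma)$ be the result of cluster popping on it.
In each of the three cases, every vertex of $X$ reaches $A\cup\{r\}$ in $\eta$.
So by Fact~\ref{fact:complete}, $\sigma$ extends $\eta$, and $H=hh'$ where $h'\sim\bP_{A\cup X}$ given $(h,\eta)$.
Here all laws are taken at level $j$.

By part 1 of Lemma~\ref{lem:explore}, exploring $\tau\cup\sigma$ reproduces the final list of the phase.
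Thus $\eta$ is the stated function of $\sigma$.
In particular $\eta$ is independent of $H$, by Proposition~\ref{prop:pop}.
Therefore the conditional law $\mathbf Q$ of $h$ given $\eta$ satisfies $\mathbf Q\,\bP_{A\cup X}=\bP_A$.
So $\mathbf Q=\bP_A\bP_{A\cup X}^{-1}$, and Lemma~\ref{lem:wire} identifies the law of $\last(h)$.

In $\tau\cup\sigma$, every vertex reaches $A\cup\{r\}$, and hence reaches $x$ or $r$.
If $x$ reaches $r$, then every vertex does, and part 3 of Lemma~\ref{lem:explore} applies.
Otherwise the exploration ends with a cluster.
This cluster meets $A$, because $\sigma$ contains no cluster.
As in case (a), the list is then the set of all vertices that $x$ reaches.
\end{proof}

The phases of one epoch start from distinct prefixes of its initial stack.
We can therefore draw an independent outcome for every prefix in advance, and then follow the pointers given by case (a).
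This is Algorithm~\ref{alg:trial}.

\begin{algorithm}[ht]
\caption{a level-$(j+1)$ trial at $w$}\label{alg:trial}
\SetKwInOut{Input}{input}
\Input{independent level-$j$ trials at every vertex, each used at most once}
draw a level-$(j+1)$ entry of $w$\;
\lIf{it is terminal}{escape with this entry}
\lIf{it has no arcs}{return with this entry}
form the initial stack, and let $\pi$ be the empty patch\;
\While{true}{
  compute the prefixes $s_1,\dots,s_t$ of the current stack\;
  for all $i$ in parallel, sample a phase from $s_i$ by Lemmas~\ref{lem:wire}, \ref{lem:sample} and~\ref{lem:phase}; if it ends at a mark, declare the mark false with probability $1-1/K$\;
  starting at $s_t$, follow the moves of case (a) up to a phase that ends the epoch\;
  for the phases on this path, in order, overlay on $\pi$ the patch $\last(h)$ and then, in case (a), the cluster $C$\;
  \lIf{the last phase is in case (a)}{return with output $\pi$}
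  \lIf{the last phase is in case (b)}{escape with its patch $\tau\cup\eta$}
  replace the current stack by the stack of case (c)\;
}
\end{algorithm}

\begin{fact}\label{fact:correct}
The output of Algorithm~\ref{alg:trial} is distributed exactly as the output of a level-$(j+1)$ trial at $w$.
\end{fact}

This follows from Lemma~\ref{lem:phase}, together with \eqref{eq:last}, which shows that $\pi$ records the last entries of the heap popped so far.
Note that the algorithm stores only patches, and never a heap.

It remains to truncate the recursion and count its cost.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Set $K:=\lceil N^{1/k}\rceil$ and $J:=4k$.
Since $k\le\log_2N$, we have $N^4\le K^J\le N^8$.
At level $0$ use simple trials, and at levels $1,\dots,J$ use Algorithm~\ref{alg:trial}.
Finally, apply Lemma~\ref{lem:sample} to level-$J$ trials.
By Fact~\ref{fact:correct} and induction, this ideal algorithm outputs an exact sample from $\mu_J^\emptyset$.
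By Lemma~\ref{lem:marks}, its law is within distance $n\rho N^{-4}\le\eps/2$ of $\mu$.

\emph{Truncation.}
Let $\ell:=\lceil c_0\log_2^2N\rceil$ for a large constant $c_0$, and $M:=\ell(1+K^J)$.
We impose the following limits, and give an arbitrary output if one is exceeded.
\begin{itemize}
\item A level-$0$ trial reads at most $\ell$ entries. Each entry is a mark with probability $1/2$.
\item Each sequence of trials in Algorithm~\ref{alg:wire} or Lemma~\ref{lem:sample} has length $M$. Each trial escapes with probability at least $\alpha_J=\ell/M$, and nothing after an escape is used.
\item Algorithm~\ref{alg:trial} runs for at most $K\ell$ epochs. Each epoch is the last with probability at least $1/K$.
\end{itemize}
In the ideal algorithm, each single limit is exceeded with probability at most $2^{-\ell}$.
We also simulate each biased coin with $\ell$ random bits, at an error of at most $2^{-\ell}$.

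Sampling one phase takes $n$ escaping trials and $n+2$ calls to $\Wire$, and so $(n+3)nM$ trials from the level below.
The starting vertices of these trials are fixed in advance.
A call to Algorithm~\ref{alg:trial} samples at most $nK\ell$ phases.
Hence there is $Q=N^{O(1)}\ell^2$ that bounds the number of recursive calls, limits and coins in any one call.
The calls form a fixed tree with at most $Q^{J+2}$ nodes.
The truncated and ideal algorithms can be coupled to agree, except with probability at most $2Q^{J+3}2^{-\ell}$.
This is at most $\eps/2$ when $c_0$ is large enough.

\emph{Work and depth.}
Apart from its recursive calls, each call does $N^{O(1)}$ work.
So the total work is $N^{O(k)}$.
No recursive call depends on the result of another call at the same level, so we evaluate the tree from the leaves, one whole level at a time.
A level-$0$ trial takes $O(\ell^2)$ steps of the exploration, each in $\NC$.
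Given the outputs from the level below, an epoch consists of scanning sequences, overlaying patches, computing reachability, and the computation in Lemma~\ref{lem:phase}.
Following the moves of case (a) is itself a reachability problem, on the indices $1,\dots,t$.
So an epoch has depth $\polylog N$, and the total depth is $JK\ell\polylog N=N^{1/k}\polylog N$.
\end{proof}

\section{Undirected graphs with arbitrary failure probabilities}\label{sec:undirected}

Let $G$ again be a connected undirected graph with $m$ edges.
The next lemma combines the classical equivalence with the bi-directed model \cite{Bal80} and a repair argument in the spirit of \cite{GJ19,GH20}.
We include the proof in order to check that the conversion is parallel.

\begin{lemma}\label{lem:bidirected}
Choose a root $r$, and let $D$ have two opposite arcs, each with failure probability $p_e$, for every non-loop edge $e$ of $G$.
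Then a sample from $\mu$ can be converted to a sample from $\mu_G$ in polylogarithmic depth and polynomial work.
Moreover $\rho\le 1+m/\lambda_{\min}$, where $\lambda_{\min}:=\min_e\lambda_e$.
\end{lemma}

\begin{proof}
Loops are sampled independently.
Given the sample from $\mu$, let $d(v)$ be the distance from $v$ to $r$ along surviving arcs.
Orient each edge of $G$ from its end with larger $d$ to its end with smaller $d$, breaking ties by a fixed order.
Keep the edge exactly when the arc in this direction survives.

Fix a candidate function $d$ with values in the non-negative integers that vanishes only at $r$.
In both the directed and the undirected model, $d$ is the distance to $r$ exactly when every $v\ne r$ has a surviving arc or edge to a vertex with value $d(v)-1$, and none to a vertex with a smaller value.
This event involves only the arcs that $d$ selects, one for each edge.
So the conversion preserves probabilities for each $d$, and therefore maps $\mu$ to $\mu_G$.
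It also shows that $Z(\emptyset)=\Zrel(G)$, and likewise that $Z(\{v\})=\Zrel(G')$, where $G'$ is $G$ with $v$ and $r$ identified.

Fix a path from $v$ to $r$ in $G$.
A set that is connected and spanning in $G'$ but not in $G$ has two components in $G$, which separate $v$ from $r$.
Adding a suitable edge $e$ of the path connects it, and multiplies its probability by $\lambda_e$.
For a given $e$ this map is injective.
Hence $\Zrel(G')\le(1+m/\lambda_{\min})\Zrel(G)$.
\end{proof}

Together with Theorem~\ref{thm:directed}, this proves Theorem~\ref{thm:main} when $1/\lambda_{\min}$ is polynomially bounded.
Edges of smaller weight behave as they do in a random spanning tree.
Put $\theta:=\eps/(8m^2)$, and call $e$ \emph{light} if $\lambda_e<\theta^2$.

\begin{lemma}\label{lem:light}
Let $F$ be the set of light edges, let $S\sim\mu_G$, and let $T$ be a random spanning tree of $G$ with weights $\boldsymbol\lambda$.
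Then the laws of $S\cap F$ and $T\cap F$ are within total variation distance $\eps/4$.
\end{lemma}

\begin{proof}
Let $H$ be a connected minor of $G$, and let $e$ be a light edge of $H$.
Write $R_H(e)$ for the effective resistance between the ends of $e$, with conductances $\boldsymbol\lambda$.
By Kirchhoff's formula, the random spanning tree of $H$ contains $e$ with probability $\lambda_eR_H(e)$.
We claim that
\begin{equation}\label{eq:light}
  \bigl|\Pr\nolimits_{S\sim\mu_H}[e\in S]-\lambda_eR_H(e)\bigr|\le 2m\theta .
\end{equation}

Let $U$ be the set of edges of $S$ that are not bridges of $S$.
Deleting such an edge keeps $S$ connected, so $\Pr[f\in U]\le\lambda_f$ for every $f$.
Thus, with probability at least $1-m\theta$, all edges of $U$ have weight at least $\theta$.
Condition on a value of $U$ with this property; in particular $e\notin U$.
The sets $S$ with this value of $U$ are exactly the unions of $U$ with a spanning tree of $H/U$.
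So $e\in S$ with conditional probability $\lambda_eR_{H/U}(e)$.
Furthermore,
\[
  R_{H/U}(e)\le R_H(e)\le R_{H/U}(e)+m/\theta .
\]
The first inequality is Rayleigh monotonicity.
For the second, take the unit current between the ends of $e$ in $H/U$, or the zero flow if the ends are identified.
It is acyclic, so at most one unit passes through any vertex.
Extend it to a unit flow in $H$ by routing along a spanning tree of each component of $U$.
Every edge of $U$ carries at most one unit, so the energy grows by at most $m/\theta$, and Thomson's principle applies.
Since $\lambda_em/\theta\le m\theta$, we obtain \eqref{eq:light}.

Now reveal the light edges of $S$ and of $T$ one at a time.
As long as the two agree, their conditional laws are the corresponding laws on the same connected minor.
By \eqref{eq:light}, they can be coupled to agree on all of $F$, except with probability $2m^2\theta=\eps/4$.
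\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample $T$ by Proposition~\ref{prop:ust}, allowing an error of $\eps/4$.
Contract the light edges in $T$ and delete the other light edges.
The resulting minor $H$ is connected, and all its weights are at least $\theta^2$.
By Lemma~\ref{lem:bidirected}, its bi-directed version has $\rho\le1+m/\theta^2=N^{O(1)}$.
Apply Theorem~\ref{thm:directed} with error $\eps/2$, and with $(N,k)$ replaced by $(N^c,ck)$ for a large constant $c$.
Convert the result to a subgraph $S'$ of $H$ by Lemma~\ref{lem:bidirected}, and output $S'\cup(T\cap F)$.

Under $\mu_G$, the law of $S\setminus F$ given $S\cap F=T\cap F$ is $\mu_H$.
So by Lemma~\ref{lem:light} the total error is at most $\eps$.
The depth is $N^{1/k}\polylog N$ and the work is $N^{O(k)}$.
\end{proof}

\begin{thebibliography}{CGZZ24}
\small

\bibitem[AGR24]{AGR24}
N.~Anari, R.~Gao, and A.~Rubinstein.
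Parallel sampling via counting.
In \emph{STOC}, 2024.

\bibitem[AHL$^+$23]{AHL23}
N.~Anari, Y.~Huang, T.~Liu, T.-D. Vuong, B.~Xu, and K.~Yu.
Parallel discrete sampling via continuous walks.
In \emph{STOC}, 2023.

\bibitem[AHSS21]{AHSS21}
N.~Anari, N.~Hu, A.~Saberi, and A.~Schild.
Sampling arborescences in parallel.
In \emph{ITCS}, 2021. arXiv:2012.09502.

\bibitem[AJ24]{AJ24}
S.~Abbes and V.~Jug\'e.
Uniform generation of large traces.
arXiv:2410.01332, 2024.

\bibitem[Ald90]{Ald90}
D.~Aldous.
The random walk construction of uniform spanning trees and uniform labelled trees.
\emph{SIAM J. Discrete Math.}, 3(4):450--465, 1990.

\bibitem[ALOV19]{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid.
In \emph{STOC}, 2019.

\bibitem[Bal80]{Bal80}
M.~O. Ball.
Complexity of network reliability computations.
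\emph{Networks}, 10(2):153--165, 1980.

\bibitem[Bro89]{Bro89}
A.~Broder.
Generating random spanning trees.
In \emph{FOCS}, 1989.

\bibitem[CF69]{CF69}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Math. 85, Springer, 1969.

\bibitem[CGZZ24]{CGZZ24}
X.~Chen, H.~Guo, X.~Zhang, and Z.~Zou.
Near-linear time samplers for matroid independent sets with applications.
In \emph{RANDOM}, 2024.

\bibitem[Edm67]{Edm67}
J.~Edmonds.
Optimum branchings.
\emph{J. Res. Nat. Bur. Standards}, 71B:233--240, 1967.

\bibitem[FB24]{FB24}
M.~Fanuel and R.~Bardenet.
Cycling in the forest with Wilson's algorithm.
arXiv:2404.14803, 2024.

\bibitem[FGZ26]{FGZ26}
W.~Feng, H.~Guo, and Y.~Zhang.
An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models.
arXiv:2609.26197, 2026.

\bibitem[Ful74]{Ful74}
D.~R. Fulkerson.
Packing rooted directed cuts in a weighted directed graph.
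\emph{Math. Programming}, 6:1--13, 1974.

\bibitem[GH20]{GH20}
H.~Guo and K.~He.
Tight bounds for popping algorithms.
\emph{Random Structures Algorithms}, 57(2):371--392, 2020.

\bibitem[GJ19]{GJ19}
H.~Guo and M.~Jerrum.
A polynomial-time approximation algorithm for all-terminal network reliability.
\emph{SIAM J. Comput.}, 48(3):964--978, 2019.

\bibitem[GP14]{GP14}
I.~Gorodezky and I.~Pak.
Generalized loop-erased random walks and approximate reachability.
\emph{Random Structures Algorithms}, 44(2):201--223, 2014.

\bibitem[HKL$^+$26]{HKL26}
D.~G. Harris, V.~Kolmogorov, H.~Liu, Y.~Yin, and Y.~Zhang.
Near-optimal parallel approximate counting via sampling.
arXiv:2604.01263, 2026.

\bibitem[Jer81]{Jer81}
M.~Jerrum.
\emph{On the complexity of evaluating multivariate polynomials}.
PhD thesis, University of Edinburgh, 1981.

\bibitem[Jer21]{Jer21}
M.~Jerrum.
Fundamentals of partial rejection sampling.
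arXiv:2106.07744, 2021.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~Valiant, and V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoret. Comput. Sci.}, 43:169--188, 1986.

\bibitem[KUW88]{KUW88}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{J. Comput. System Sci.}, 36(2):225--253, 1988.

\bibitem[Lov85]{Lov85}
L.~Lov\'asz.
Computing ears and branchings in parallel.
In \emph{FOCS}, 1985.

\bibitem[LY22]{LY22}
H.~Liu and Y.~Yin.
Simple parallel algorithms for single-site dynamics.
In \emph{STOC}, 2022.

\bibitem[Mar00]{Mar00}
P.~Marchal.
Loop-erased random walks, spanning trees and Hamiltonian cycles.
\emph{Electron. Commun. Probab.}, 5:39--50, 2000.

\bibitem[MY26]{MY26}
T.~Miao and Y.~Yin.
Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\bibitem[PB83]{PB83}
J.~S. Provan and M.~O. Ball.
The complexity of counting cuts and of computing the probability that a graph is connected.
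\emph{SIAM J. Comput.}, 12(4):777--788, 1983.

\bibitem[PW96]{PW96}
J.~Propp and D.~B. Wilson.
Exact sampling with coupled Markov chains and applications to statistical mechanics.
\emph{Random Structures Algorithms}, 9:223--252, 1996.

\bibitem[Rei85]{Rei85}
J.~H. Reif.
Depth-first search is inherently sequential.
\emph{Inform. Process. Lett.}, 20(5):229--234, 1985.

\bibitem[Ten95]{Ten95}
S.-H. Teng.
Independent sets versus perfect matchings.
\emph{Theoret. Comput. Sci.}, 145:381--390, 1995.

\bibitem[Vie86]{Vie86}
G.~X. Viennot.
Heaps of pieces, I: basic definitions and combinatorial lemmas.
In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986.

\bibitem[Wil96]{Wil96}
D.~B. Wilson.
Generating random spanning trees more quickly than the cover time.
In \emph{STOC}, 1996.

\end{thebibliography}

\end{document}
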